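\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\Diss}{\mathcal{D}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\paren}[1]{\left(#1\right)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcounter{stepcount}[section]
\newcommand{\step}[1]{\stepcounter{stepcount}\medskip\noindent\textbf{Step \arabic{stepcount}:} #1\par\nopagebreak}

\title[A short proof of boundary regularity for SQG]{A short proof of H\"older regularity up to the boundary for critical SQG on bounded domains}
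\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stokols and Vasseur proved that the critical SQG equation on a bounded $C^{2,\beta}$ domain has, for any $L^2$ initial data, a global weak solution which is H\"older continuous up to the boundary at positive times. We give a short proof of their theorem by a maximum principle. At a point where the solution touches a modulus of continuity, the dissipation is an integral of a non-negative solution of the heat equation, and the drift is an integral of a derivative of the same function. Harnack's inequality compares the two. One argument covers both the boundary and the interior.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

The surface quasigeostrophic equation (SQG) describes the temperature on the surface of a rapidly rotating, stratified fluid. Its mathematical study goes back to Constantin, Majda and Tabak \cite{CoMaTa}. This paper concerns the critically dissipative model on a bounded domain, due to Constantin and Ignatova \cite{CoIg.fraclap}, \cite{CoIg.sqg}.

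Let $\Omega\subseteq\R^2$ be a bounded open set, and let $\Lambda=(-\Delta_D)^{1/2}$ be the spectral square root of its Dirichlet Laplacian. The problem is
\begin{equation}\label{eq:sqg}
\begin{cases}
\del_t\theta+u\cdot\grad\theta+\Lambda\theta=0 & (0,\infty)\times\Omega,\\
u=\grad^\perp\Lambda^{-1}\theta & (0,\infty)\times\Omega,\\
\theta=\theta_0 & \{0\}\times\Omega.
\end{cases}
\end{equation}
By a weak solution we mean a weakly continuous map $\theta:[0,\infty)\to L^2(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int\theta(t)\varphi-\int\theta_0\varphi=\int_0^t\!\!\int\paren{\theta u\cdot\grad\varphi-\theta\Lambda\varphi}
\end{equation}
for all $t\geq0$ and all $\varphi\in C^1(\bar\Omega)$ vanishing on $\del\Omega$. In particular \eqref{eq:sqg} holds in the sense of distributions.

We give a new proof of the following result. It is Theorem 1.1 of Stokols and Vasseur \cite{StVa}, with the explicit values $C_1=2$ and $C_S=10/S$ for the constants appearing there.

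\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^2$ be open and bounded with $C^{2,\beta}$ boundary, $\beta\in(0,1)$. For all $k,S>0$ there is an exponent $\alpha_{k,S}\in(0,1)$, depending also on $\Omega$, such that the following holds:

For every $\theta_0\in L^2(\Omega)$, problem \eqref{eq:sqg} has a global weak solution
\[ \theta\in L^\infty([0,\infty);L^2(\Omega))\cap L^2([0,\infty);\HD^{1/2}) \]
which vanishes on $(0,\infty)\times\del\Omega$ and tends to $\theta_0$ weakly in $L^2$ as $t\to0$. For every $S>0$ and every $k\geq\norm{\theta_0}_{2}$, this solution satisfies
\[ \norm{\theta}_{L^\infty([S,\infty)\times\bar\Omega)}\leq\frac2S\norm{\theta_0}_{2},\qquad
\norm{\theta}_{C^{\alpha_{k,S}}([S,\infty)\times\bar\Omega)}\leq\frac{10}S\norm{\theta_0}_{2}. \]
\end{theorem}

Without boundaries, global regularity was proved by Kiselev, Nazarov and Volberg \cite{KiNaVo} using a modulus of continuity, and by Caffarelli and Vasseur \cite{CaVa} using the De Giorgi method. Other proofs are due to Kiselev and Nazarov \cite{KiNa}, Constantin and Vicol \cite{CoVi}, and Constantin, Tarfulea and Vicol \cite{CoTaVi}. Recently Caselli \cite{Ca} gave a very short version of the last of these on the torus, based on the Poisson semigroup. It uses that $\Lambda$ commutes with translations, which is false on a bounded domain.

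\vskip.3cm
On bounded domains, Constantin and Ignatova proved interior regularity in \cite{CoIg.sqg}. In \cite{CoIg.bdry} they reduced H\"older regularity up to the boundary to a rate of vanishing of $\theta$ at $\del\Omega$. We know of two unconditional proofs of H\"older bounds up to the boundary in general domains. The proof in \cite{StVa} combines a Littlewood--Paley theory for $\Delta_D$, the Caffarelli--Stinga kernel bounds, suitable weak solutions, and a De Giorgi iteration along Lagrangian paths. The proof of Constantin, Ignatova and Nguyen \cite{CoIgNg}, for smooth domains and more regular data, localizes and flattens the equation to obtain a system on $\R^2$. It then couples a nonlinear maximum principle with a linear regularity theory for square roots of operators with Lipschitz coefficients. That work also yields uniqueness and smoothness, which we do not address.

\vskip.3cm
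Our proof needs none of these tools. From the theory of PDE it uses three classical facts about the heat equation: the maximum principle, the Schauder estimate, and Harnack's inequality. The idea is as follows. Suppose that $\theta$ touches a modulus of continuity $\omega$ at two points $x,y$ a distance $r$ apart. Let $P_s$ be the Dirichlet heat semigroup and $z\mapsto z^*$ the reflection exchanging $x$ and $y$. Replacing $\omega(|z-z^*|)$ by its tangent plane $h$ at $x$, we obtain a \emph{non-negative} solution of the heat equation,
\[ G(s,z)=h(z)-\big(P_s\theta(z)-P_s\theta(z^*)\big). \]
Up to constant factors, the dissipation and the speed at which $x$ and $y$ approach each other are
\[ \Diss=\int_0^\infty G(s,x)\,\frac{ds}{s^{3/2}}\qquad\text{and}\qquad\int_0^\infty\del_\tau G(s,x)\,\frac{ds}{s^{1/2}}, \]
where $\tau$ is the direction perpendicular to $x-y$. By Harnack's inequality, the scales $s\leq r^2$ contribute at most $Cr\Diss$ to the second integral. The larger scales contribute at most $C\norm{\theta}_\infty$. This closes the estimate if the H\"older exponent is small. Decay at the boundary is proved in the same way, with $y\in\del\Omega$ and with the Dirichlet condition in the role of the reflection. We never commute $\Lambda$ with anything, and we need no bound on the Riesz transform outside $L^2$.

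\vskip.3cm
Several ingredients are borrowed. The first-contact argument and the pairing of reflected points come from \cite{KiNaVo}; the pairing is an analytic form of the reflection coupling of Lindvall and Rogers \cite{LiRo}. Kiselev \cite{Ki} introduced time-dependent moduli with $\omega(0)>0$, and exploited the fact that only the component of the velocity along $x-y$ matters. Our modulus is a variant of the one used by Coti Zelati and Vicol \cite{CZVi}. Absorbing the small scales of the drift into the dissipation is an idea of \cite{Ki} and \cite{CoVi}. Taking $\alpha\norm{\theta}_\infty$ small is from \cite{CoTaVi}, and \cite{Ca} splits the drift into scales with a semigroup. The heat semigroup formulas are the starting point of \cite{CoIg.fraclap} and \cite{CoIg.sqg}, and Ignatova \cite{Ig} truncated the formula for the velocity to construct solutions. The $L^\infty$ bound follows C\'ordoba and C\'ordoba \cite{CoCo}. What is new, to our knowledge, is the function $G$ and its use to treat the boundary and the interior together.

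\vskip.3cm
Section~\ref{sec:heat} recalls the facts about the heat equation and draws one consequence from them. In Section~\ref{sec:approx} we construct bounded $C^1$ solutions of a truncated equation. Section~\ref{sec:modulus}, the heart of the paper, shows that they acquire a modulus of continuity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:holder}, with the help of two elementary lemmas from Appendix~\ref{sec:technical}.

\vskip.3cm
\textbf{Notation.} The set $\Omega$ is fixed and is as in Theorem~\ref{thm:main}. Its Dirichlet eigenvalues are $0<\lambda_0\leq\lambda_1\leq\dots$, with orthonormal eigenfunctions $\eta_j$. The space $\HD^{1/2}$ has norm $\norm{\Lambda^{1/2}f}_2$. We write $[f]_{\alpha}$ for the H\"older seminorm, $\norm{f}_{C^\alpha}=\norm{f}_\infty+[f]_\alpha$, and $v^\perp=(-v_2,v_1)$. Spatial integrals and norms are taken over $\Omega$ unless stated otherwise. A function of $(s,z)$ is \emph{caloric} if it solves $\del_sG=\Delta G$. The variable $s$ is auxiliary, and is unrelated to the time $t$ in \eqref{eq:sqg}.

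Set $d(z)=\dist(z,\R^2\setminus\Omega)$ and $L=\diam\Omega+2$. Since $\del\Omega$ is $C^2$, we can fix $R\in(0,1]$ such that
\begin{equation}\label{eq:exterior}
B_R(y-Re)\cap\Omega=\emptyset\qquad\text{whenever $y\in\del\Omega$ and $e$ is the inner unit normal at $y$.}
\end{equation}
The letter $C$ denotes positive constants which depend only on $\Omega$.

\section{Properties of the Heat Semigroup}\label{sec:heat}

In this section we collect everything we need about the heat equation. Let $P_s=e^{s\Delta_D}$ and let $H_s(z)=(4\pi s)^{-1}e^{-|z|^2/4s}$. The following three facts are classical.

\medskip\noindent\emph{Maximum principle.} Let $U$ be a bounded open set. A classical supersolution of the heat equation in $(0,\infty)\times U$ is non-negative if it is continuous on $[0,\infty)\times\bar U$ and non-negative where $s=0$ or $z\in\del U$. If $f\in C(\bar\Omega)$ vanishes on $\del\Omega$, then $P_sf$ is caloric, continuous on $[0,\infty)\times\bar\Omega$, and zero on $\del\Omega$. For every $f\in L^2(\Omega)$, extended by zero, $|P_sf|\leq H_s*|f|$. Therefore
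\begin{equation}\label{eq:ultra}
\norm{P_sf}_\infty\leq\norm{f}_\infty,\qquad\norm{P_sf}_\infty\leq(8\pi s)^{-1/2}\norm{f}_2.
\end{equation}

\medskip\noindent\emph{Schauder estimate.} For $f\in L^\infty(\Omega)$, the function $P_sf$ belongs to $C^2(\bar\Omega)$, vanishes on $\del\Omega$, and satisfies
\begin{equation}\label{eq:schauder}
\norm{P_sf}_{C^2(\bar\Omega)}\leq Cs^{-1}\norm{f}_\infty\qquad\forall s>0.
\end{equation}
For $s\leq1$ this is the local Schauder estimate up to the boundary \cite[Chapter IV, \S10]{LSU}, applied after a dilation by $s^{-1/2}$, which does not worsen the $C^{2,\beta}$ character of $\del\Omega$. Writing $P_s=P_{\eps^2/2}P_{\eps^2/2}P_{s-\eps^2}$ and using \eqref{eq:ultra}, we deduce for each $\eps\in(0,1]$ that
\begin{equation}\label{eq:smoothing}
\norm{P_sf}_{C^2(\bar\Omega)}\leq C_\eps e^{-\lambda_0s}\norm{f}_2\qquad\forall s\geq\eps^2.
\end{equation}
The case $\eps=1$ gives \eqref{eq:schauder} for $s\geq1$.

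\medskip\noindent\emph{Harnack's inequality.} If $G\geq0$ is caloric in $(0,3)\times B_{1/2}(0)$, then the interior gradient estimate and Harnack's inequality \cite{Mo} give
\[ |\grad G(1,0)|\leq C\sup_{[1/2,1]\times B_{1/4}(0)}G\leq C\,G(2,0). \]
By scaling, if $G\geq0$ is caloric in $(0,\infty)\times B_{r/2}(x)$, then
\begin{equation}\label{eq:harnack}
|\grad G(s,x)|\leq Cs^{-1/2}G(2s,x)\qquad\forall s\in(0,r^2].
\end{equation}

\medskip
The next lemma will provide a lower bound for the dissipation and an upper bound for the drift.

\begin{lemma}[Dissipation and drift]\label{thm:caloric}
Let $x,y\in\R^2$ with $r=|x-y|>0$, and let $e=(x-y)/r$. Let $U$ be a bounded open set such that
\begin{equation}\label{eq:geometry}
B_{r/2}(x)\subseteq U\subseteq\R^2\setminus B_R(y-Re).
\end{equation}
Let $G$ be continuous on $[0,\infty)\times\bar U$ and caloric in $(0,\infty)\times U$. Assume that $G(0,\cdot)\geq0$ and that $G\geq b>0$ on $[0,\infty)\times\del U$. For $\eps>0$ set
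\[ \Diss=\frac1{2\sqrt\pi}\int_{\eps^2}^\infty G(s,x)\,\frac{ds}{s^{3/2}}. \]
Then, for any $\rho$ with $\max(r,\eps)\leq\rho\leq L$,
\[ \frac b\rho\leq C\Diss\qquad\text{and}\qquad\int_{\{\eps^2<s<r^2\}}|\grad G(s,x)|\,\frac{ds}{s^{1/2}}\leq Cr\Diss. \]
\end{lemma}

\begin{proof}
Let $\kappa=R/L\leq1$. The disc $B=B_{\kappa\rho}(y-\kappa\rho e)$ lies in $B_R(y-Re)$, so it does not meet $\bar U$. It also lies in $B_{3\rho}(x)$. Choose a continuous function $0\leq\chi\leq1$, supported in $B$, whose integral over $\R^2$ is at least $|B|/2$. The caloric function $bH_s*\chi$ is at most $b$, and it vanishes on $\bar U$ at $s=0$. By the maximum principle,
\[ G\geq bH_s*\chi\geq0. \]
For $\rho^2\leq s\leq4\rho^2$ we have $(H_s*\chi)(x)\geq e^{-9/4}\kappa^2/32$. Integrating over this interval gives the first inequality.

Since $G\geq0$, we may apply \eqref{eq:harnack}. For $s\leq r^2$ it gives
\[ s^{-1/2}|\grad G(s,x)|\leq Cs^{-1}G(2s,x)\leq Crs^{-3/2}G(2s,x). \]
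Integrating in $s$ gives the second inequality.
\end{proof}

\section{Existence of approximate solutions}\label{sec:approx}

We approximate \eqref{eq:sqg} by discarding the scales below $\eps\in(0,1]$, both in the dissipation and in the velocity. Define
\begin{equation}\label{eq:operators}
\Lambda_\eps f=\frac1{2\sqrt\pi}\int_{\eps^2}^\infty(f-P_sf)\,\frac{ds}{s^{3/2}},\qquad
J_\eps f=\frac1{\sqrt\pi}\int_{\eps^2}^\infty P_sf\,\frac{ds}{s^{1/2}}.
\end{equation}
These operators multiply $\eta_j$ by positive numbers which increase, as $\eps\to0$, to $\lambda_j^{1/2}$ and $\lambda_j^{-1/2}$ respectively. Recall that $\norm{\grad\varphi}_2=\norm{\Lambda\varphi}_2$ on $H^1_0(\Omega)$. Thus for $f\in L^2$ and $\varphi\in H_0^1$,
\begin{equation}\label{eq:spectral}
\begin{aligned}
\norm{\grad J_\eps f}_2&\leq\norm{f}_2, &\qquad \grad J_\eps f&\to\grad\Lambda^{-1}f\quad\text{in }L^2,\\
\norm{\Lambda_\eps\varphi}_2&\leq\norm{\grad\varphi}_2, & \Lambda_\eps\varphi&\to\Lambda\varphi\quad\text{in }L^2.
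\end{aligned}
\end{equation}
The truncated equation is
\begin{equation}\label{eq:truncated}
\del_t\theta+u\cdot\grad\theta+\Lambda_\eps\theta=0,\qquad u=\grad^\perp J_\eps\theta,\qquad\theta|_{\del\Omega}=0.
\end{equation}

\begin{proposition}[Approximate solutions]\label{thm:existence}
Let $\theta_0\in L^2(\Omega)$ and $\eps\in(0,1]$. Then \eqref{eq:truncated} has a solution $\theta\in C^1([0,\infty)\times\bar\Omega)$ with $\theta(0)=P_{\eps^2}\theta_0$. For all $t>0$ it satisfies
\begin{equation}\label{eq:energy}
\norm{\theta(t)}_2^2+2\int_0^t\!\!\int\theta\Lambda_\eps\theta\leq\norm{\theta_0}_2^2
\end{equation}
and
\begin{equation}\label{eq:Linfty}
\norm{\theta(t)}_\infty\leq\frac2t\norm{\theta_0}_2.
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\norm{\theta_0}_2$, which we may assume positive.

\step{Existence}
Write $\Lambda_\eps=a-K$, where $a=(\sqrt\pi\eps)^{-1}$ and $\norm{K}_{L^2\to L^2}\leq a$. By \eqref{eq:smoothing}, both $K$ and $J_\eps$ map $L^2$ boundedly into the $C^2(\bar\Omega)$ functions which vanish on $\del\Omega$.

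Fix $T>0$, and let $g$ belong to the closed ball $\mathcal B$ of radius $N$ in $C([0,T];L^2)$. The field $v=\grad^\perp J_\eps g\in C([0,T];C^1(\bar\Omega))$ is divergence-free and tangent to $\del\Omega$. Its flow $X_t$ therefore consists of area-preserving $C^1$ diffeomorphisms of $\bar\Omega$. Define $\Phi g$ by
\[ (\Phi g)(t,X_t(x))=e^{-at}P_{\eps^2}\theta_0(x)+\int_0^te^{-a(t-t')}(Kg)(t',X_{t'}(x))\,dt'. \]
Then $\Phi g\in C^1([0,T]\times\bar\Omega)$ vanishes on $\del\Omega$ and solves $(\del_t+v\cdot\grad+a)\Phi g=Kg$. The formula shows that $\norm{\Phi g(t)}_2\leq e^{-at}N+(1-e^{-at})N=N$, so $\Phi$ maps $\mathcal B$ into itself. It also shows that $\norm{\grad\Phi g}_\infty$ is bounded uniformly for $g\in\mathcal B$.

For $g_1,g_2\in\mathcal B$ with velocities $v_1,v_2$, we have
\[ (\del_t+v_1\cdot\grad+a)(\Phi g_1-\Phi g_2)=K(g_1-g_2)-(v_1-v_2)\cdot\grad\Phi g_2. \]
Hence $\norm{(\Phi g_1-\Phi g_2)(t)}_2\leq M\int_0^t\norm{g_1-g_2}_2$ with $M$ independent of $g_1,g_2$. The iterate $\Phi^n$ has Lipschitz constant at most $(MT)^n/n!$, so $\Phi$ has a unique fixed point in $\mathcal B$. Since $T$ is arbitrary, we obtain a global solution. Multiplying \eqref{eq:truncated} by $\theta$ gives \eqref{eq:energy}.

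\step{The $L^\infty$ bound}
Let $\sigma(t)=\eps+t/4$ and $b(t)=N/(2\sigma(t))\leq2N/t$. By \eqref{eq:ultra}, $|\theta(0)|<b(0)$. Suppose there is a first time $t$ at which $|\theta(t,x)|=b(t)$ for some $x$. Then $x\in\Omega$. We take $\theta(t,x)=b(t)$, the other sign being symmetric.

At this point $\grad\theta=0$ and $\del_t\theta\geq b'=-b/(4\sigma)$, so $\Lambda_\eps\theta\leq b/(4\sigma)$. On the other hand, \eqref{eq:ultra} and \eqref{eq:energy} give $P_s\theta\leq b$ for all $s$, and $P_s\theta\leq N/(4\sigma)=b/2$ for $s\geq\sigma^2$. Since $\sigma\geq\eps$,
\[ \Lambda_\eps\theta(t,x)\geq\frac1{2\sqrt\pi}\int_{\sigma^2}^\infty\frac b2\,\frac{ds}{s^{3/2}}=\frac b{2\sqrt\pi\,\sigma}>\frac b{4\sigma}. \]
This contradiction proves \eqref{eq:Linfty}.
\end{proof}

\section{A Modulus of Continuity}\label{sec:modulus}

We now show that bounded solutions of \eqref{eq:truncated} become H\"older continuous, down to the scale $\eps$.

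\begin{proposition}[Modulus of continuity]\label{thm:modulus}
There exists $c_0\in(0,1/2]$, depending only on $\Omega$, such that the following holds:

Let $\eps,T\in(0,1]$ and $m>0$. Let $\theta\in C^1([0,T]\times\bar\Omega)$ solve \eqref{eq:truncated}, with $|\theta|\leq m$. If $0<\alpha\leq c_0/(1+m)$, then
\[ |\theta(T,x)-\theta(T,y)|\leq8m\paren{\frac{|x-y|+\eps}T}^\alpha\qquad\forall x,y\in\bar\Omega. \]
\end{proposition}

The proof uses a substitute for the distance to the boundary,
\[ \delta(z)=R\log\paren{1+\frac{d(z)}R},\qquad C^{-1}d\leq\delta\leq d. \]
Its advantage is that it is a minimum of harmonic functions. Indeed, let $p$ be the center of one of the discs in \eqref{eq:exterior}. Then $d(z)\leq|z-p|-R$ on $\bar\Omega$, so the harmonic function
\begin{equation}\label{eq:ellp}
\ell_p(z)=R\log\frac{|z-p|}R\qquad\text{satisfies}\qquad\ell_p\geq\delta\geq0\quad\text{on }\bar\Omega.
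\end{equation}
Equality $\ell_p(x)=\delta(x)$ holds when the disc touches $\del\Omega$ at a boundary point nearest to $x$.

\begin{proof}[Proof of Proposition~\ref{thm:modulus}]
For $t\in[0,T]$ and $r\geq0$ define
\[ \xi(t)=\eps+T-t,\qquad\omega(t,r)=2m\paren{\frac{r+\xi(t)}T}^\alpha. \]
This function is positive, and it is increasing and concave in $r$. With a prime denoting $\del_r$,
\begin{equation}\label{eq:omega}
-\del_t\omega=\omega'=\frac{\alpha\,\omega}{r+\xi}.
\end{equation}
We claim that, for all $t\in[0,T]$ and $x,y\in\bar\Omega$,
\begin{align}
|\theta(t,x)|&<\omega(t,\delta(x)),\label{eq:boundary}\\
\theta(t,x)-\theta(t,y)&<4\omega(t,|x-y|).\label{eq:interior}
\end{align}
The proposition is \eqref{eq:interior} at $t=T$.

Both inequalities hold at $t=0$, where $\omega\geq2m$. If the claim is false, then by compactness there is a first time $t\in(0,T]$ at which one of them becomes an equality. At that time both hold with $\leq$ in place of $<$. We fix this $t$, drop it from the notation, and write $f=\theta(t,\cdot)$.

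We will show that either kind of contact produces the same configuration. It consists of
\begin{itemize}
\item points $x\neq y$ joined by a segment in $\bar\Omega$, with $r=|x-y|$ and $e=(x-y)/r$,
\item a bounded open set $U$ satisfying \eqref{eq:geometry},
\item a harmonic function $\ell\geq0$ and a caloric function $F$, continuous on $\bar U$ and on $[0,\infty)\times\bar U$ respectively,
\item a modulus $w$, equal to $\omega$ or to $4\omega$,
\end{itemize}
with the following properties:
\begin{enumerate}[(a)]
\item $C^{-1}r\leq\ell(x)\leq r$, and $\grad\ell(x)$ is parallel to $e$;
\item $F(0,\cdot)\leq w(\ell)$ on $\bar U$ with equality at $x$, and $F\leq\frac14w(\ell)$ on $[0,\infty)\times\del U$;
\item $F(s,x)=P_sf(x)-P_sf(y)$ and $e^\perp\cdot\grad F(s,x)=e^\perp\cdot\big(\grad P_sf(x)-\grad P_sf(y)\big)$;
\item $\Lambda_\eps f(x)-\Lambda_\eps f(y)\leq w'(\ell(x))\,\big(1+|(u(x)-u(y))\cdot e|\big)$.
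\end{enumerate}
We then show that no such configuration exists.

\step{Contact in \eqref{eq:boundary}}
Suppose that $|f(x)|=\omega(\delta(x))$. Then $x\in\Omega$, because $\omega>0$. We may assume $f(x)>0$: replacing $\theta$ by $-\theta$ only changes the sign in the law for $u$, and this sign is never used. Let $y$ be a boundary point nearest to $x$, so that $r=d(x)$ and $e$ is the inner normal at $y$. Take
\[ U=\Omega,\qquad\ell=\ell_{y-Re},\qquad F(s,z)=P_sf(z),\qquad w=\omega. \]
Condition \eqref{eq:geometry} follows from \eqref{eq:exterior}. Property (a) holds because $\ell(x)=\delta(x)$ and $\grad\ell(x)=\frac R{R+r}e$. Since $P_sf$ vanishes on $\del\Omega$ and $e^\perp$ is tangent to $\del\Omega$ at $y$, we have (c). Property (b) follows from $f\leq\omega(\delta)\leq\omega(\ell)$.

The function $f-\omega(\ell)$ is maximal at $x$, so $\grad f(x)=\omega'(\ell(x))\frac R{R+r}e$. Since $t$ is the first time of contact, \eqref{eq:omega} gives $\del_t\theta(t,x)\geq-\omega'(\ell(x))$. By \eqref{eq:truncated},
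\[ \Lambda_\eps f(x)\leq\omega'(\ell(x))\big(1+|u(x)\cdot e|\big). \]
This is (d), because $\Lambda_\eps f(y)=0$ and $u(y)\cdot e=0$.

\step{Contact in \eqref{eq:interior}}
Suppose that $f(x)-f(y)=4\omega(r)$ with $r=|x-y|$. Then $r>0$. Both $d(x)$ and $d(y)$ exceed $r$. Otherwise one of them would be at most $r$ and the other at most $2r$, and \eqref{eq:boundary} would give
\[ 4\omega(r)\leq\omega(r)+\omega(2r)\leq3\omega(r). \]
In particular the segment from $x$ to $y$ lies in $\Omega$. Let $\ell(z)=(2z-x-y)\cdot e$. Then $z^*=z-\ell(z)e$ is the reflection exchanging $x$ and $y$. Take
\[ U=\{z\in\Omega: z^*\in\Omega,\ \ell(z)>0\},\qquad F(s,z)=P_sf(z)-P_sf(z^*),\qquad w=4\omega. \]
Condition \eqref{eq:geometry} holds because $d(x),d(y)>r$ and because $\ell<0$ on $B_R(y-Re)$. Property (a) is clear, and (c) holds because the reflection fixes the direction $e^\perp$.

On $\bar U$ we have $\ell(z)=|z-z^*|$, so the first half of (b) is \eqref{eq:interior}. For the second half, note that each function $\omega(\ell_p)$ is superharmonic, being a concave function of a harmonic function. It dominates $|f|$ by \eqref{eq:boundary} and \eqref{eq:ellp}. By the maximum principle it dominates $|P_sf|$. Minimizing over $p$, we get
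\[ |P_sf|\leq\omega(\delta)\leq\omega(d)\qquad\text{in }\Omega,\quad\forall s\geq0. \]
Now let $z\in\del U$. If $z=z^*$, then $F(s,z)=0$. If not, then one of $z,z^*$ lies on $\del\Omega$, and the other is within distance $\ell(z)$ of $\del\Omega$. In both cases $F(s,z)\leq\omega(\ell(z))=\frac14w(\ell(z))$, which proves (b).

Finally, $f(x')-f(y')-w(|x'-y'|)$ is maximal at $(x',y')=(x,y)$, so
\[ \grad f(x)=\grad f(y)=w'(r)e. \]
As before, $\del_t\theta(t,x)-\del_t\theta(t,y)\geq-w'(r)$. Subtracting \eqref{eq:truncated} at $y$ from \eqref{eq:truncated} at $x$ gives (d).

\step{The contradiction}
Write $\ell_0=\ell(x)$, $w_0=w(\ell_0)$ and $w_0'=w'(\ell_0)$. By (b) and (c), $w_0=f(x)-f(y)\leq2m$. Replace $w$ by its tangent line at $\ell_0$, and define
\[ h=w_0+w_0'\,(\ell-\ell_0),\qquad G=h-F. \]
The function $h$ is harmonic, so $G$ is caloric. By concavity $h\geq w(\ell)$. Since $\ell\geq0$, \eqref{eq:omega} also gives $h\geq w_0-\ell_0w_0'\geq(1-\alpha)w_0\geq w_0/2$. Hence, by (b),
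\[ G(0,\cdot)\geq0\quad\text{on }\bar U,\qquad G\geq\tfrac34h\geq\tfrac38w_0\quad\text{on }[0,\infty)\times\del U. \]
We can therefore apply Lemma~\ref{thm:caloric} with $b=\frac38w_0$ and $\rho=r+\xi$.

Consider first the dissipation. By (c), $G(s,x)=(f-P_sf)(x)-(f-P_sf)(y)$. The quantity $\Diss$ of the lemma is thus exactly
\[ \Diss=\Lambda_\eps f(x)-\Lambda_\eps f(y), \]
and the lemma gives $0<w_0/\rho\leq C\Diss$. By \eqref{eq:omega} and (a), $w_0'\leq C\alpha w_0/\rho$. Consequently
\begin{equation}\label{eq:slope}
w_0'\leq C\alpha\Diss\qquad\text{and}\qquad rw_0'\leq C\alpha m.
\end{equation}

Consider next the drift. By \eqref{eq:operators} and (c),
\[ |(u(x)-u(y))\cdot e|\leq\frac1{\sqrt\pi}\int_{\eps^2}^\infty|e^\perp\cdot\grad F(s,x)|\,\frac{ds}{s^{1/2}}. \]
For $s<r^2$ we use that $e^\perp\cdot\grad h(x)=0$ by (a), so that $|e^\perp\cdot\grad F(s,x)|\leq|\grad G(s,x)|$. For $s\geq r^2$ we use (c) and \eqref{eq:schauder} along the segment from $y$ to $x$, which give $|e^\perp\cdot\grad F(s,x)|\leq Cmr/s$. By the second inequality of Lemma~\ref{thm:caloric},
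\begin{equation}\label{eq:drift}
|(u(x)-u(y))\cdot e|\leq Cr\Diss+Cmr\int_{r^2}^\infty\frac{ds}{s^{3/2}}\leq C(r\Diss+m).
\end{equation}

Inserting \eqref{eq:drift} and then \eqref{eq:slope} into (d), we obtain
\[ \Diss\leq C(1+m)w_0'+Crw_0'\Diss\leq C\alpha(1+m)\Diss\leq Cc_0\Diss. \]
Here $0<\Diss<\infty$ and $C$ depends only on $\Omega$. This is impossible if $c_0<1/C$.
\end{proof}

\section{H\"older Continuity}\label{sec:holder}

It remains to let $\eps$ tend to zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\norm{\theta_0}_2$. If $N=0$ we take $\theta=0$, so assume $N>0$. Let $\theta_\eps$ and $u_\eps$ be given by Proposition~\ref{thm:existence}.

\step{Uniform estimates}
Let $S>0$ and $k\geq N$, and set
\[ T=\min(1,S/2),\qquad\alpha=\frac{c_0}{1+4k/S}. \]
If $t\geq S$, then $|\theta_\eps|\leq4N/S$ on $[t-T,t]\times\bar\Omega$ by \eqref{eq:Linfty}. Applying Proposition~\ref{thm:modulus} on this interval,
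\begin{equation}\label{eq:space}
|\theta_\eps(t,x)-\theta_\eps(t,y)|\leq\frac{32N}{ST}\,(|x-y|+\eps)^\alpha\qquad\forall t\geq S,\ x,y\in\bar\Omega.
\end{equation}
For $\varphi\in C^1(\bar\Omega)$ vanishing on $\del\Omega$, we have
\begin{equation}\label{eq:weakeps}
\frac d{dt}\int\theta_\eps\varphi=\int\paren{\theta_\eps u_\eps\cdot\grad\varphi-\theta_\eps\Lambda_\eps\varphi}.
\end{equation}
Hence, by \eqref{eq:spectral} and \eqref{eq:energy},
\begin{equation}\label{eq:time}
\abs{\int\big(\theta_\eps(t)-\theta_\eps(t')\big)\varphi}\leq N\big(N+|\Omega|^{1/2}\big)\,|t-t'|\norm{\grad\varphi}_\infty\qquad\forall t,t'\geq0.
\end{equation}

\step{Taking the limit}
By \eqref{eq:energy}, \eqref{eq:time} and the Arzel\`a--Ascoli theorem, there is a sequence $\eps\to0$ along which $\theta_\eps(t)$ converges weakly in $L^2$ for every $t\geq0$. The limit $\theta$ is weakly continuous, with $\theta(0)=\theta_0$ and $\norm{\theta(t)}_2\leq N$. It does not depend on $S$ or $k$.

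For each fixed $t>0$, the sequence $\theta_\eps(t)$ is bounded in $C(\bar\Omega)$. It is also equicontinuous, by \eqref{eq:space} with $S=t$ and because $\eps\to0$. Thus it converges uniformly to $\theta(t)$. In particular $\theta(t)$ vanishes on $\del\Omega$ and $\norm{\theta(t)}_\infty\leq2N/t$.

By \eqref{eq:spectral}, $u_\eps(t)\to\grad^\perp\Lambda^{-1}\theta(t)$ in $L^2$ for each $t>0$, and $\norm{u_\eps(t)}_2\leq N$. Integrating \eqref{eq:weakeps} in time and using dominated convergence, we obtain \eqref{eq:weak}. Expanding \eqref{eq:energy} in eigenfunctions and using Fatou's lemma, we obtain
\[ \int_0^\infty\norm{\Lambda^{1/2}\theta}_2^2\,dt\leq\frac{N^2}2. \]

\step{The H\"older norm}
The limit $\theta$ satisfies \eqref{eq:time}, and it satisfies \eqref{eq:space} with $\eps=0$. Since $N\leq k$, Lemma~\ref{thm:time} shows that on $[S,\infty)\times\bar\Omega$
\[ |\theta|\leq\frac{2N}S,\qquad[\theta]_{\alpha/4}\leq A\,\frac{2N}S, \]
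for some $A\geq4$ depending only on $k$, $S$ and $\Omega$. Set $\alpha_{k,S}=\alpha/(4\log_2(A/2))$. Lemma~\ref{thm:interpolation} gives $[\theta]_{\alpha_{k,S}}\leq8N/S$ on the same set, so $\norm{\theta}_{C^{\alpha_{k,S}}([S,\infty)\times\bar\Omega)}\leq10N/S$.
\end{proof}

\appendix
\section{Technical Lemmas}\label{sec:technical}

The first lemma converts regularity in space into regularity in time. The second improves a H\"older constant at the expense of the exponent.

\begin{lemma}\label{thm:time}
Let $I$ be an interval, $\alpha\in(0,1)$ and $M>0$. Let $\theta:I\times\bar\Omega\to\R$ vanish on $I\times\del\Omega$. Suppose that for all $t,t'\in I$ and $\varphi\in C_c^\infty(\Omega)$,
\[ [\theta(t)]_\alpha\leq M,\qquad\abs{\int\big(\theta(t)-\theta(t')\big)\varphi}\leq M|t-t'|\norm{\grad\varphi}_\infty. \]
Then $[\theta]_{\alpha/4}\leq CM$ on $I\times\bar\Omega$.
\end{lemma}

\begin{proof}
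Since $\Omega$ is bounded, only increments in time need to be estimated. Let $x\in\bar\Omega$ and $r=|t-t'|^{1/4}>0$. If $d(x)\leq r$, the boundary condition gives $|\theta(t,x)-\theta(t',x)|\leq2Mr^\alpha$. Otherwise, choose a non-negative $\varphi\in C_c^\infty(B_r(x))$ with integral one and $\norm{\grad\varphi}_\infty\leq Cr^{-3}$. Comparing $\theta(\cdot,x)$ with $\int\theta\varphi$ at both times, and using $r\leq\diam\Omega$, we find
\[ |\theta(t,x)-\theta(t',x)|\leq2Mr^\alpha+CMr^4r^{-3}\leq CMr^\alpha.\qedhere \]
\end{proof}

\begin{lemma}\label{thm:interpolation}
Let $f$ be a function on a metric space with $|f|\leq m$ and $[f]_\alpha\leq Am$, where $A\geq4$. Then $[f]_{\nu\alpha}\leq4m$ for $\nu=1/\log_2(A/2)$.
\end{lemma}

\begin{proof}
We have $0<\nu\leq1$ and $(A/2)^\nu=2$. The values of $f$ at two points a distance $r$ apart differ by at most
\[ 2m\min\paren{1,\tfrac A2r^\alpha}\leq2m\paren{\tfrac A2r^\alpha}^\nu=4mr^{\nu\alpha}.\qedhere \]
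\end{proof}

\end{document}
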